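\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fJ}{\mathfrak{J}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[$k$-free numbers]{Asymptotic formulae for moments of\\ exponential sums over $k$-free numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an asymptotic formula for the $p$-th moment of the exponential sum over $k$-free numbers for all $p\geq 1+1/k$, which at the critical exponent confirms a conjecture of Keil. For smaller $p$ we determine the leading constant up to a relative error that tends to zero as $k\to\infty$.
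\end{abstract}

\maketitle

\section{Introduction}

The exponential sum over $k$-free numbers has peaks at the fractions $a/r^k$. Its high moments see only a few isolated peaks, while its low moments depend on how the many small peaks overlap. For $k\geq2$ let $\mu_k$ be the indicator function of the $k$-free numbers, write $e(x)=\exp(2\pi i x)$, and put
\[
S_k(\alpha)=\sum_{n\leq N}\mu_k(n)e(\alpha n),\qquad I_k(p)=\int_0^1|S_k(\alpha)|^p\,d\alpha .
\]
Following work of Br\"udern, Granville, Perelli, Vaughan and Wooley \cite{BGPVW}, Balog and Ruzsa \cite{BR} showed that $I_k(1)\asymp N^{1/(k+1)}$. Keil \cite{K} treated all $p$ and found a change of behaviour at
\[
\sigma=1+1/k .
\]

\begin{theorem}[Keil]
With constants depending on $k$ and $p$, one has $I_k(p)\asymp N^{p/(k+1)}$ for $p<\sigma$, $I_k(p)\asymp N^{p-1}$ for $p>\sigma$, and
\[
N^{1/k}\log N\ll I_k(\sigma)\ll N^{1/k}(\log N)^2 .
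\]
\end{theorem}

Keil conjectured that the lower bound for $I_k(\sigma)$ is the true order. The best upper bound we know of is $N^{1/k}(\log N)^{2-1/k}$, due to Doyle \cite{D2}. Over $\mathbb F_q[t]$, Doyle \cite{D1} obtained the conjectured order at $\sigma$ and an asymptotic formula for $p>\sigma$.

We prove the conjecture with an asymptotic formula. The letter $\ell$ always denotes a prime. Put $\kappa(z)=\int_0^1e(tz)\,dt$ and
\begin{align*}
\fJ(p)&=\int_\R|\kappa(z)|^p\,dz, & \fS(p)&=\zeta(k)^{-p}\prod_\ell\big(1+(\ell^k-1)^{1-p}\big),\\
A_k&=\frac{\rho\,\fJ(\sigma)}{k+1}, & \rho&=\zeta(k)^{-\sigma}\prod_\ell\big(1-\ell^{-1}\big)\big(1+(\ell^k-1)^{-1/k}\big).
\end{align*}

\begin{theorem}\label{main}
For $k\geq2$ and $N\geq2$ we have
\[
I_k(1+1/k)=A_kN^{1/k}\log N+O_k(N^{1/k}),
\]
and for $p>1+1/k$ we have
\[
I_k(p)=\fS(p)\fJ(p)N^{p-1}+O_{k,p}\big(N^{p/(k+1)}+N^{p-3/2+1/(k+1)}\log N\big).
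\]
\end{theorem}

The logarithm comes from a power law for the large values of $S_k$, which holds in the whole range between the typical and the maximal size.

\begin{theorem}\label{tail}
Let $k\geq2$. For all $\lambda>0$, the set of $\alpha\in[0,1]$ with $|S_k(\alpha)|>\lambda$ has measure $O_k(N^{1/k}\lambda^{-\sigma})$. If $\lambda/N^{1/(k+1)}\to\infty$ and $\lambda/N\to0$, its measure is $(A_k+o(1))N^{1/k}\lambda^{-\sigma}$.
\end{theorem}

For $p<\sigma$ the overlaps contribute to the main term. If the peaks were placed independently, $S_k(\alpha)/N^{1/(k+1)}$ would follow a stable law of index $\sigma$. The $p$-th absolute moment of this law is
\[
C_k(p)=\frac{2^p\,\Gamma(1+p/2)\,\Gamma(1-p/\sigma)}{\pi\,\Gamma(1-p/2)}\int_0^\pi\Omega(\theta)^{p/\sigma}\,d\theta,
\]
where
\[
\Omega(\theta)=\frac{\pi\rho}{2k\,\Gamma(1+\sigma)\sin(\pi\sigma/2)}\int_\R|\cos(\pi z-\theta)\kappa(z)|^\sigma\,dz .
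\]
We use the same formula for $\sigma<p<2$ and set
\[
M_k(p)=\begin{cases}C_k(p)N^{p/(k+1)}&\text{for }0<p<\sigma,\\ \fS(p)\fJ(p)N^{p-1}+C_k(p)N^{p/(k+1)}&\text{for }\sigma<p<2.\end{cases}
\]
In the second line the poles at $p=\sigma$ cancel. We define $M_k(\sigma)$ as the limit for $p\downarrow\sigma$, which has the form $N^{1/k}(A_k\log N+A_k')$.

\begin{theorem}\label{sub}
There is an absolute constant $k_0$ such that for $k\geq k_0$, $0<p<4/3$ and $N\geq N_0(k,p)$ we have
\[
I_k(p)=M_k(p)+O\big(k^{-\min(p,1)/12}N^{p/(k+1)}\big),
\]
where the implied constant is absolute.
\end{theorem}

As $k\to\infty$, the function $\Omega(\theta)$ tends uniformly to
\[
\frac6{\pi^2}\int_0^1|\cos(\pi z-\theta)\sin\pi z|\,dz .
\]
Hence $|C_k(p)|\gg1$ in Theorem \ref{sub}, and the error is small compared with the term containing $C_k(p)$. For example, both constants in the theorem of Balog and Ruzsa are $C_k(1)+O(k^{-1/12})$ for large $N$, where $C_k(1)\sim24k/\pi^4$. It also follows that the error term in Theorem \ref{main} is best possible for fixed $1<p<4/3$ and large $k$.

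We conjecture that $I_k(p)\sim C_k(p)N^{p/(k+1)}$ for every fixed $k\geq2$ and $0<p<\sigma$. \emph{This is not proved here.} We show that the correlations of the peaks are Poissonian up to order $k^{1/6}$, and our argument would need all orders. A similar limitation occurs in the work of Lutsko, Rome and Technau \cite{LRT}. Building on Salberger and Wooley \cite{SW}, they obtain Poissonian $m$-point correlations of $\alpha n^k$ modulo one for almost all $\alpha$ when $k>(2m)^{4m}$. For the divisor function, asymptotic formulae below the critical exponent are due to Pandey \cite{P}.

\section{Preparation and Lemmata}\label{Prep}

We write $\PP$ and $\E$ for Lebesgue measure and integration over $\alpha\in[0,1]$, and $\|\cdot\|_2$ for the corresponding norm. Further, $[x]$ is the integer part of $x$, $\|x\|$ is its distance to $\Z$, $x_+=\max(x,0)$, and $(a;b)$ is the greatest common divisor. In this section and in Section \ref{Psmall}, implied constants are absolute unless indicated. Elsewhere they may depend on all fixed parameters. In $o$-notation $k$ is always fixed.

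Put $D=N^{1/(k+1)}$. The letter $r$ is reserved for squarefree positive integers. Let
\[
J(r)=\prod_{\ell|r}(\ell^k-1),\qquad \tilde r=(\zeta(k)J(r))^{1/k},
\]
so that $r^k\leq\tilde r^k\leq2r^k$. As in \cite{BR}, we sort fractions into the sets
\[
\cA_r=\{a/r^k: a\in\Z,\ \ell^k\nmid a\text{ for all }\ell|r\}.
\]
These sets are disjoint and $1$-periodic, and $\cA_r$ has $J(r)$ elements in $[0,1)$. For $\gamma\in\cA_r$ define
\[
x_\gamma=\tilde r/D,\qquad y_\gamma=D\tilde r^k(\alpha-\gamma),\qquad w_\gamma=\mu(r)F(x_\gamma,y_\gamma),
\]
where $F(x,y)=x^{-k}\kappa(y/x^k)$. Then
\[
Dw_\gamma=\frac{\mu(r)}{\zeta(k)J(r)}\int_0^Ne(t(\alpha-\gamma))\,dt
\]
is the usual major arc approximation to $S_k$ at $\gamma$. For $\tau>0$ put
\[
\Xi_\tau=\Xi_\tau(\alpha)=\{\gamma:x_\gamma\leq\tau^{-1/k},\ |y_\gamma|\leq1/\tau\},\quad n_\tau=|\Xi_\tau|,\quad B_\tau=\sum_{\gamma\in\Xi_\tau}w_\gamma .
\]
Since $|F(x,y)|\leq\min(x^{-k},|y|^{-1})$, we have
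\begin{equation}\label{level}
|w_\gamma|>\tau\quad\Longrightarrow\quad\gamma\in\Xi_\tau .
\end{equation}
Unfolding the integral over $\alpha$ gives, for integrable $f$,
\begin{equation}\label{unfold}
\E\sum_{\gamma\in\cA_r}f(y_\gamma)=\frac1{\zeta(k)D}\int_\R f(y)\,dy .
\end{equation}

We first count the moduli. For $p>1$ write
\[
s=k(p-1),\qquad \fS(p;R)=\zeta(k)^{-1}\sum_{\tilde r\leq R}\tilde r^{-s},
\]
and note that $D^{s-1}=N^{p-1}D^{-p}$.

\begin{lemma}\label{count}
As $R\to\infty$ we have, for either sign,
\[
\#\{r:\mu(r)=\pm1,\ \tilde r\leq R\}\sim\tfrac12\zeta(k)\rho R .
\]
In particular $\rho\leq1$. For $p\geq\sigma$ we have
\[
\fS(p;R)=\fS(p)+\rho\frac{R^{1-s}}{1-s}+o(R^{1-s}).
\]
At $p=\sigma$ the first two terms are to be replaced by the limit of their sum, which is $\rho\log R$ plus a constant.
\end{lemma}

\begin{proof}
The series $\sum_r\tilde r^{-z}$ and $\sum_r\mu(r)\tilde r^{-z}$ equal
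\[
\zeta(k)^{-z/k}\prod_\ell\big(1\pm(\ell^k-1)^{-z/k}\big).
\]
This is $\zeta(z)^{\pm1}$ times a function holomorphic for $\Re z>1/2$. Both series therefore continue to $\Re z\geq1$, and the only singularity is a simple pole of the first at $z=1$, with residue $a=\zeta(k)\rho$. The Wiener--Ikehara theorem, applied to their sum and difference, gives the first claim. The case $p>\sigma$ follows by partial summation.

For $p=\sigma$ we use the Ingham--Newman theorem: if the Laplace transform of a bounded measurable $f$ continues holomorphically to $\Re z\geq0$, then $\int_0^\infty f$ converges to its value at $0$. (See \cite[Chapter III]{Ko} for both theorems.) Take $f(t)=\exp(-t)\#\{r:\tilde r\leq\exp t\}-a$. Partial summation gives $\sum_{\tilde r\leq R}\tilde r^{-1}=a\log R+c+o(1)$, where $c$ is the constant Laurent coefficient of the first series at $1$. This is the claim.
\end{proof}

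Let $X=\tau^{-1/k}$ and $U_\tau(p)=\E\sum_{\gamma\in\Xi_\tau}|w_\gamma|^p$. For $p>1$ we have $\int_\R|F(x,y)|^p\,dy=\fJ(p)x^{-s}$, so \eqref{unfold} gives
\begin{equation}\label{diag}
U_\tau(p)=\fJ(p)\fS(p;XD)D^{s-1}-\frac1{\zeta(k)D}\sum_{\tilde r\leq XD}\psi_p(\tilde r/D).
\end{equation}
Here $\psi_p(x)=\int_{|y|>1/\tau}|F(x,y)|^p\,dy$ is bounded and continuous for $x>0$.

The next lemma is a form of the quasi-orthogonality used in \cite{BR}.

\begin{lemma}\label{pairs}
For all $u,v>0$ we have $\E n_u\leq2u^{-\sigma}$ and
\[
\E\,\#\{(\gamma,\gamma')\in\Xi_u\times\Xi_v:\gamma\neq\gamma'\}\leq4(uv)^{-\sigma}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{unfold} and $\tilde r\geq r$. For the second, fix $r,r'$ and put $q=\lcm(r,r')^k$, $\delta=1/(uDr^k)$ and $\delta'=1/(vDr'^k)$. Let $f(t)$ be the length of $[-\delta,\delta]\cap[t-\delta',t+\delta']$. This function is even and non-increasing in $|t|$. As $\gamma$ runs over $r^{-k}\Z\cap[0,1)$ and $\gamma'$ over $r'^{-k}\Z$, the difference $\gamma'-\gamma$ covers $q^{-1}\Z$ exactly $(r;r')^k$ times. So $r,r'$ contribute at most
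\[
(r;r')^k\sum_{j\neq0}f(j/q)\leq(rr')^k\int_\R f(t)\,dt=\frac4{uvD^2}.
\]
Now sum over $r\leq Du^{-1/k}$ and $r'\leq Dv^{-1/k}$.
\end{proof}

\begin{lemma}\label{L2}
For $0<\tau\leq1$ and $N\geq N_0(k,\tau)$ we have
\[
\|S_k/D-B_\tau\|_2^2\ll\tau^{1-1/k}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=\tau D$ and $R=XD$, so that $N=\lambda R^k$. Let $c(n)$ be the Fourier coefficients of $S_k-DB_\tau$. We have to show that $\sum_n|c(n)|^2\ll\lambda R$.

Let $\xi_\ell(n)=-1$ if $\ell^k|n$ and $\xi_\ell(n)=1/(\ell^k-1)$ otherwise, and put $\xi_r=\prod_{\ell|r}\xi_\ell$. Then
\[
\frac{\mu(r)}{J(r)}\sum_{\gamma\in\cA_r\cap[0,1)}e(-n\gamma)=\xi_r(n),\qquad
\frac1{\zeta(k)}\sum_r\xi_r(n)=\mu_k(n),
\]
where the second identity holds for $n\geq1$ by an absolutely convergent Euler product. Write $\Si(t)=\int_0^tu^{-1}\sin u\,du$ and $L_r=\lambda\tilde r^k$. The $n$-th Fourier coefficient of $DB_\tau$ is
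\[
\frac1{\zeta(k)}\sum_{\tilde r\leq R}\xi_r(n)\,\frac{\Si(2\pi n/L_r)+\Si(2\pi(N-n)/L_r)}{\pi}.
\]
In particular, $c(0)$ is a constant times $\sum_{\tilde r\leq R}\mu(r)\Si(2\pi(R/\tilde r)^k)$. This is $o(D)$ by Lemma \ref{count}, since $\Si(2\pi x^{-k})$ extends continuously to $[0,1]$.

Now let $n\neq0$ and put $\omega_L(t)=\min(1,L/|t|)$. The last fraction in the display above equals
\[
1_{[1,N]}(n)+O\big(\omega_{L_r}(n)+\omega_{L_r}(n-N)\big).
\]
Moreover $|\xi_r(n)|\leq2\sum_{r=db,\ d^k|n}b^{-k}$. Hence
\begin{equation}\label{coeff}
c(n)\ll\sum_{b\geq1}b^{-k}\big(f_b(n)+g_{b,0}(n)+g_{b,N}(n)\big),
\end{equation}
where, with $y=2^{-1/k}R/b$,
\[
f_b(n)=1_{[1,N]}(n)\sum_{d>y,\ d^k|n}1,\qquad g_{b,t}(n)=\sum_{d\leq R/b,\ d^k|n}\omega_{\lambda(db)^k}(n-t).
\]
As in \cite{BR} and \cite[Lemma 2.1]{K}, opening the square gives
\begin{align*}
\sum_nf_b(n)^2&\leq N\sum_{d_1,d_2>y}\lcm(d_1,d_2)^{-k}\ll N\sum_{j\geq1}j^{-k}\min(1,j/y)^{2k-2}\\
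&\ll Ny^{1-k}\ll\lambda Rb^{k-1}.
\end{align*}

Next we open the square of $g_{b,t}$, where $t\in\{0,N\}$. For $d_1\leq d_2\leq R/b$ put $q=\lcm(d_1,d_2)^k$, $L=\lambda(d_1b)^k$ and $L'=\lambda(d_2b)^k\leq N$. Comparison with an integral gives
\[
\sum_{n\neq0,\ q|n}\omega_L(n-t)\omega_{L'}(n-t)\ll\frac Lq\Big(1+\log\frac{L'}L\Big)+1 .
\]
If $q>2N$, the final $1$ can be omitted, because then $|n-t|\geq|n|/2$ and the sum is $O(LL'/q^2)$. Only $O(N^{1/k}\log^2N)=o(D^2)$ pairs have $q\leq2N$. Write $d_1=ju$ and $d_2=jv$ with $(u;v)=1$. Then $L/q=\lambda b^kv^{-k}$ and $j\leq R/(bv)$, so
\begin{align*}
\sum_{n\neq0}g_{b,t}(n)^2&\ll\lambda Rb^{k-1}\sum_{v\geq1}v^{-k-1}\sum_{u\leq v}\Big(1+k\log\frac vu\Big)+o(D^2)\\
&\ll\lambda Rb^{k-1}\Big(1+k\sum_{v\geq2}v^{-k}\Big)\ll\lambda Rb^{k-1}.
\end{align*}
Since $\sum_bb^{-(k+1)/2}\leq\zeta(3/2)$, the lemma follows from \eqref{coeff} and Minkowski's inequality.
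\end{proof}

The main point for Theorems \ref{main} and \ref{tail} is that a single peak accounts for $|S_k|/D$, up to an error that is bounded in $L^2$. Let $W=\max_{\gamma\in\Xi_1}|w_\gamma|$, with $W=0$ if $\Xi_1$ is empty. By \eqref{level} and $|w_\gamma|\leq D^k$, we have for $p>0$
\begin{equation}\label{rest}
0\leq\sum_{\gamma\in\Xi_1}|w_\gamma|^p-W^p\leq(n_1-1)_++p\int_1^{D^k}(n_u-1)_+u^{p-1}\,du .
\end{equation}

\begin{lemma}\label{one}
We have $\big\||S_k|/D-W\big\|_2\ll_k1$. The function $V=\max(|S_k|/D,W)$ satisfies $V\leq D^k$ and $\PP(V>u)\ll_ku^{-\sigma}$ for all $u>0$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large and $u\geq1$. By Lemma \ref{pairs},
\[
\|(n_u-1)_+\|_2^2\leq\E\,n_u(n_u-1)\leq4u^{-2\sigma}.
\]
Thus \eqref{rest} with $p=1$ and Minkowski's inequality give
\[
\big\||B_1|-W\big\|_2\leq2+2\int_1^\infty u^{-\sigma}\,du=2+2k .
\]
The first claim now follows from Lemma \ref{L2}. The tail bound follows from $\PP(W>u)\leq\E n_u\leq2u^{-\sigma}$ and Chebyshev's inequality, since $\sigma<2$.
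\end{proof}

\section{Asymptotics for $p\geq1+1/k$}

Let $p>1$ and put $\cL=1+\int_1^{D^k}u^{2p-3-\sigma}\,du$. Lemma \ref{one} gives $\E V^{2p-2}\ll\cL$. We use the inequality
\begin{equation}\label{mvt}
|a^p-b^p|\leq|p|\,|a-b|\max(a,b)^{\Re p-1}\qquad(a,b\geq0,\ \Re p>1),
\end{equation}
which is needed later for complex $p$ as well. Together with Cauchy's inequality and Lemma \ref{one}, it shows that
\[
D^{-p}I_k(p)=\E W^p+O(\cL^{1/2}).
\]
By \eqref{rest}, Lemma \ref{pairs} and Cauchy's inequality again,
\[
0\leq U_1(p)-\E W^p\ll1+\int_1^{D^k}u^{p-1-2\sigma}\,du\ll\cL^{1/2}.
\]
Inserting \eqref{diag}, we obtain
\[
I_k(p)=\fJ(p)\fS(p;D)N^{p-1}+O(D^p\cL^{1/2}).
\]

For $p=\sigma$ we have $\cL\ll1$, and Lemma \ref{count} gives $\fS(\sigma;D)=\frac\rho{k+1}\log N+O(1)$. Since $D^\sigma=N^{1/k}$, the first part of Theorem \ref{main} follows.

For $p>\sigma$, replacing $\fS(p;D)$ by $\fS(p)$ costs $O(D^{1-s}N^{p-1})=O(D^p)$. Moreover $\cL\ll1+D^{k(2p-2-\sigma)}\log N$ and $D^{p+k(p-1-\sigma/2)}=N^{p-3/2}D$. This proves the second part.

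\section{Large Values}

The upper bound in Theorem \ref{tail} is contained in Lemma \ref{one}. For the asymptotic formula put $t=\lambda/D$ and $R=Dt^{-1/k}=(N/\lambda)^{1/k}$. Both tend to infinity. By \eqref{level} and Lemma \ref{pairs},
\[
\PP(W>t)=\E\,\#\{\gamma:|w_\gamma|>t\}+O(t^{-2\sigma}).
\]
The function
\[
f(x)=\meas\{y:|F(x,y)|>1\}=x^k\meas\{z:|\kappa(z)|>x^k\}
\]
is bounded and Riemann integrable on $(0,1]$, with integral $\fJ(\sigma)/(k+1)$. Since $F(t^{-1/k}x,y/t)=tF(x,y)$, formula \eqref{unfold} and Lemma \ref{count} give
\[
\E\,\#\{\gamma:|w_\gamma|>t\}=\frac1{\zeta(k)Dt}\sum_{\tilde r\leq R}f(\tilde r/R)\sim A_kt^{-\sigma}.
\]
By Lemma \ref{one}, for fixed $\delta>0$ the functions $|S_k|/D$ and $W$ differ by at most $\delta t$ outside a set of measure $O((\delta t)^{-2})=o(t^{-\sigma})$. Apply the formula for $W$ at $(1\pm\delta)t$ and let $\delta\to0$. This proves Theorem \ref{tail}.

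\section{Linear Relations between $k$-th Powers}

To control overlaps of more than two peaks, we show that $k$-th powers rarely satisfy linear relations with small coefficients. The first lemma uses the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form of Heath-Brown \cite{HB}. The method is iterated, as in \cite{SW} and \cite{LRT}, and adaptively chosen primes also occur in \cite{OA}. We work with finite sets in place of varieties and obtain an exponent that is polynomial in the number of terms.

\begin{lemma}\label{det}
There is an absolute constant $C\geq1$ with the following property. Let $k\geq2$, $m\geq1$, $H\geq1$ and $a_1,\dots,a_m\in\Z$. Let $\mathcal E$ be the set of integers $1\leq x\leq H$ for which
\[
h_0x^k=h_1a_1+\dots+h_ma_m
\]
has an integer solution with $h_0\neq0$ and all $|h_i|\leq H$. Then
\[
|\mathcal E|\ll_{k,m}H^{C(m\log k)^2/k},
\]
uniformly in $a_1,\dots,a_m$.
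\end{lemma}

\begin{proof}
Let $\Phi=k(k+1)^m$ and let $t$ be the least integer with $2^t>\Phi$, so that $t\ll m\log k$. We may assume that $H$ is large and that $t^2\leq k$, since otherwise the claim is trivial. Put
\[
j=[k^2/(4t)]\geq k^2/(8t),\qquad P=(\Phi H^{2k})^{2/j}\ll H^{32t/k}.
\]
It suffices to show that $|\mathcal E|<4\Phi(4P)^t$.

Choose one solution for each $x$, so that $h_0,\dots,h_m$ become functions on $\mathcal E$. For non-empty $\cP\subseteq\mathcal E$ and $0\leq n\leq k^2$, let $V_n\subseteq\Q^{\cP}$ be spanned by the monomials
\[
x^ah_0^{b_0}\cdots h_m^{b_m}\quad\text{with}\quad b_0+\dots+b_m=k,\quad a+k(k-b_0)\leq n,
\]
and put $\phi_\cP(n)=\dim V_n$. Then $\phi_\cP(n)\geq1$, because $h_0^k\in V_0$, and $V_n+xV_n\subseteq V_{n+1}$. If $a\geq k$, then $b_0\geq1$ and we can replace a factor $h_0x^k$ by $\sum h_ia_i$. So $V_n$ is spanned by the monomials with $a<k$. There are at most $\Phi$ of these, and their values are integers of size at most $H^{2k}$.

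We claim that every $\cP$ with $|\cP|\geq4\Phi$ has a subset $\cP'$ with $|\cP'|\geq|\cP|/(4P)$ and
\begin{equation}\label{descent}
\phi_{\cP'}(n)\leq2j\big(\phi_\cP(n+1)-\phi_\cP(n)\big)\qquad(0\leq n<k^2).
\end{equation}

A non-zero difference of elements of $\cP$ has $O(1)$ prime factors in $[P,2P]$. As $H$ is large, there is a prime $\ell\in[P,2P]$ modulo which at most $|\cP|^2/(16\Phi^2)$ ordered pairs of distinct elements are congruent. Each residue class then contains at most $1+|\cP|/(4\Phi)\leq|\cP|/(2\Phi)$ elements of $\cP$.

Put $\Lambda_n=V_n\cap\Z^\cP$. Its reduction modulo $\ell$ has dimension $\phi_\cP(n)$. Call a residue class \emph{bad} if the reduction of $\Lambda_{k^2}$ contains a non-zero vector supported on that class. Non-zero vectors with disjoint supports are independent, so at most $\Phi$ classes are bad. Together they contain at most half of $\cP$. We can therefore choose a class $c$ that is not bad and for which $\cP'=\{x\in\cP:x\equiv c\bmod\ell\}$ has the required size.

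Fix $n<k^2$ and put $\delta=\phi_\cP(n+1)-\phi_\cP(n)$. Let
\[
K_i=\{f:f,xf,\dots,x^if\in V_n\}.
\]
Then $K_{i+1}$ is the kernel of the map $K_i\to V_{n+1}/V_n$ given by $f\mapsto x^{i+1}f$. Hence $\dim K_j\geq\phi_\cP(n)-j\delta$. A basis of $K_j\cap\Z^\cP$ is independent modulo $\ell$. Multiplying it by $(x-c)^j$ gives vectors in $\Lambda_n$ that are still independent modulo $\ell$, because $c$ is not bad. Adding at most $j\delta$ vectors, we obtain a basis of $\Lambda_n\otimes\Z_\ell$ over the $\ell$-adic integers. All but at most $j\delta$ members of this basis are divisible by $\ell^j$ on $\cP'$.

Let $d=\phi_{\cP'}(n)$. Some $d$ monomials with $a<k$, evaluated at some $d$ points of $\cP'$, have a non-zero determinant. This is an integer of size at most $(\Phi H^{2k})^d\leq\ell^{jd/2}$. Expanding the monomials in our basis shows that its $\ell$-adic valuation is at least $j(d-j\delta)$. Thus $d\leq2j\delta$, which is \eqref{descent}.

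If $|\mathcal E|\geq4\Phi(4P)^t$, we can apply the claim $t$ times and obtain non-empty sets $\mathcal E=\cP_0\supseteq\dots\supseteq\cP_t$. Summing \eqref{descent} gives
\[
\phi_{\cP_i}(n)\geq\frac1{2j}\sum_{0\leq n'<n}\phi_{\cP_{i+1}}(n').
\]
By induction, $\phi_{\cP_{t-i}}(n)\geq(2j)^{-i}\binom ni$. This leads to the contradiction
\[
\Phi\geq\phi_{\mathcal E}(k^2)\geq\Big(\frac{k^2}{2jt}\Big)^t\geq2^t>\Phi.\qedhere
\]
\end{proof}

For the rest of this section and the next, fix $0<\tau\leq1$ and $1\leq m\leq k^{1/6}$, and let $N$ be large. Put
\[
\eta=C(m\log k)^2/k,\qquad H=[\tau D/3].
\]
We assume $k\geq k_0$, with $k_0$ so large that $m^3\eta\leq1/10$ for all such $m$.

We consider tuples $\mathbf r=(r_1,\dots,r_m)$ with all $\tilde r_i\leq XD$. A \emph{relation} for $\mathbf r$ is a non-zero $\mathbf h\in\Z^m$ with $\sum h_ir_i^k=0$, and its \emph{height} is $\max|h_i|$. Let $T(\mathbf r)$ be the number of relations of height at most $H$. Call $\mathbf r$ \emph{separated} if each of these has at least three non-zero entries.

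\begin{lemma}\label{paucity}
The sum of $T(\mathbf r)$ over all separated tuples is $o(D^m)$.
\end{lemma}

\begin{proof}
Suppose that $T(\mathbf r)>0$. The relations of height at most $H$ generate a lattice of some rank $1\leq t<m$ and determinant $1\leq\Delta\ll D^t$. It has a fundamental domain of diameter $O(D)$, so
\[
T(\mathbf r)\ll D^t/\Delta .
\]
The maximal minors of a basis matrix have size at most $\Delta$. Choose a non-zero one, with column set $I$. There are $O(1)$ possibilities for $I$, and we fix one. By Cramer's rule, for each $i\in I$ there is a relation $\mathbf h^{(i)}$ of height at most $\Delta$ whose only non-zero entry with index in $I$ is the $i$-th. Once the $m-t$ entries of $\mathbf r$ outside $I$ are given, Lemma \ref{det} with height $D^m$ leaves $O(D^{m\eta})$ choices for each $r_i$ with $i\in I$. So the tuples with $\Delta>D^{2m^2\eta}$ contribute
\[
\ll D^{m-t+m^2\eta}\cdot D^{t-2m^2\eta}=o(D^m).
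\]

If $\Delta\leq D^{2m^2\eta}$, fix one $i\in I$. There are $O(D^{2m^3\eta})$ possibilities for $\mathbf h^{(i)}$. Since $\mathbf r$ is separated and $\Delta\leq H$, this relation has $u\geq3$ non-zero entries. Put $f(\beta)=\sum_{n\leq XD}e(\beta n^k)$. By H\"older's inequality and Hua's bound $\int_0^1|f|^4\ll D^{2+\varepsilon}$ \cite[Lemma 2.5]{V}, the number of choices for the corresponding $u$ entries of $\mathbf r$ is at most
\[
\int_0^1|f|^u\ll D^{u-3}\Big(\int_0^1|f|^2\Big)^{1/2}\Big(\int_0^1|f|^4\Big)^{1/2}\ll D^{u-3/2+\varepsilon}.
\]
Thus $r_i$ and the entries outside $I$ can be chosen in $O(D^{m-t-1/2+\varepsilon})$ ways, and the other entries in $O(D^{m^2\eta})$ ways. With $T(\mathbf r)\ll D^t$, the total contribution is $O(D^{m-1/2+3m^3\eta+\varepsilon})=o(D^m)$.
\end{proof}

\section{Higher Correlations}

Identify $\gamma\in\Xi_\tau\cap\cA_r$ with the point $(\mu(r),x_\gamma,y_\gamma)$ of
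\[
\cR_\tau=\{\pm1\}\times[0,X]\times[-1/\tau,1/\tau].
\]
Let $\nu$ be the measure on $\{\pm1\}\times[0,\infty)\times\R$ given by $\frac\rho2\,dx\,dy$ for each sign.

\begin{lemma}\label{corr}
Let $k\geq k_0$ and $1\leq m\leq k^{1/6}$. Let $f$ be a bounded Borel function on $\cR_\tau^m$ that is continuous almost everywhere. Then, as $N\to\infty$,
\[
\E\sum_{\substack{\gamma_1,\dots,\gamma_m\in\Xi_\tau\\ \text{\rm distinct}}}f(\gamma_1,\dots,\gamma_m)\longrightarrow\int_{\cR_\tau^m}f\,d\nu^m .
\]
\end{lemma}

\begin{proof}
This asserts weak convergence of measures, so we may take $f$ to be the indicator function of a box with prescribed signs. Sort the terms by the tuple $\mathbf r$ with $\gamma_i\in\cA_{r_i}$. Call $\mathbf r$ \emph{generic} if it has no relation of height at most $D^{m^2+2}$. By Lemma \ref{det}, the number of non-generic tuples is $O(D^{m-1+(m^2+2)\eta})=o(D^m)$.

We first discard these tuples. If $\gamma_i=a_i/r_i^k\in\Xi_\tau$, then $|r_i^k\alpha-a_i|\leq1/(3H)$. In particular, $\alpha$ and $r_i$ determine $\gamma_i$. An equation $hr_i^k=h'r_j^k$ with $0<|h|,|h'|\leq H$ would give $|ha_i-h'a_j|<1$, and hence $\gamma_i=\gamma_j$. So only separated tuples occur. The Fej\'er kernel
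\[
\frac1H\sum_{|h|\leq H}\Big(1-\frac{|h|}H\Big)e(h\beta)
\]
is non-negative, and it is $\gg1$ for $\|\beta\|\leq1/(3H)$. By orthogonality, $\mathbf r$ contributes $O(D^{-m}(1+T(\mathbf r)))$. By Lemma \ref{paucity}, the non-generic tuples contribute $o(1)$ in total.

Now let $\mathbf r$ be generic. Its entries are distinct, and so are the $\gamma_i$. For fixed smooth functions $\chi_i$ of compact support, put $f_i(\alpha)=\sum_{\gamma\in\cA_{r_i}}\chi_i(y_\gamma)$. M\"obius inversion and Poisson summation give $f_i=\sum_{b|r_i}\mu(b)f_{i,b}$, where
\[
f_{i,b}(\alpha)=\sum_{a\in\Z}\chi_i\big(K((r_i/b)^k\alpha-a)\big)=\frac1K\sum_{h\in\Z}\widehat\chi_i(h/K)\,e\big(h(r_i/b)^k\alpha\big)
\]
and $K=D(b\tilde r_i/r_i)^k\asymp Db^k$. Note that $f_{i,b}\ll1$ and $\E|f_{i,b}|\ll1/(Db^k)$. We claim that
\[
\E\prod_if_{i,b_i}=\prod_i\E f_{i,b_i}+O(D^{-m-1}).
\]
If some $b_i^k>D^m$, both sides are $O(D^{-m-1})$. Otherwise we may truncate the Fourier series to $|h_i|\leq D^2b_i^k$ with an acceptable error. A non-zero solution of $\sum h_i(r_i/b_i)^k=0$ in this range, multiplied by $\prod b_i^k$, would be a relation of height at most $D^{m^2+2}$. So only $\mathbf h=0$ contributes, and the claim follows.

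Summing over the $O(D^{1/2})$ choices of divisors and using \eqref{unfold}, we find
\[
\E\prod_if_i=(\zeta(k)D)^{-m}\prod_i\int_\R\chi_i(y)\,dy+O(D^{-m-1/2}).
\]
Sum this over the generic tuples with the prescribed signs $\mu(r_i)$ and ranges for $\tilde r_i/D$, using Lemma \ref{count}. The lemma follows on approximating the indicator functions of the $y$-ranges from above and below by non-negative $\chi_i$.
\end{proof}

\section{The Constants for $p<4/3$}\label{Psmall}

We now prove Theorem \ref{sub}. Let $\Pi$ be a Poisson process with intensity $\nu$, and use $\E$ for its expectation too. Give a point $(\pm1,x,y)$ the weight $w=\pm F(x,y)$, and let $Z_\tau$ be the sum of the weights in $\Pi_\tau=\Pi\cap\cR_\tau$. Since $\rho\leq1$, both \eqref{level} and Lemma \ref{pairs} hold with $\Pi$ in place of $\Xi$.

The signs are symmetric, and outside $\cR_\tau$ the integral of $|w|^2\,d\nu$ is at most $\int_X^\infty x^{-k}\,dx+2X\tau\ll\tau^{1-1/k}$. So $Z_\tau$ converges in probability to a limit $Z$ as $\tau\to0$, and
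\begin{equation}\label{ZL2}
\E|Z-Z_\tau|^2\ll\tau^{1-1/k}.
\end{equation}
Campbell's formula \cite[Section 3.2]{Ki} gives, for $t>0$,
\begin{align*}
-\log\E\exp\big(it\Re(e^{-i\theta}Z)\big)&=\rho\iint\big(1-\cos(t\Re(e^{-i\theta}F(x,y)))\big)\,dx\,dy\\
&=\Omega(\theta)t^\sigma .
\end{align*}
Here we substituted $z=y/x^k$ and $v=x^{-k}$, and used
\[
\int_0^\infty\frac{1-\cos v}{v^{1+\sigma}}\,dv=\frac\pi{2\Gamma(1+\sigma)\sin(\pi\sigma/2)}.
\]
Taking expectations in the classical identity
\[
|Z|^p=\frac{p\,2^p\,\Gamma(1+p/2)}{\pi\,\Gamma(1-p/2)}\int_0^\pi\int_0^\infty\frac{1-\cos(t\Re(e^{-i\theta}Z))}{t^{1+p}}\,dt\,d\theta,
\]
we conclude that $\E|Z|^p=C_k(p)$ for $0<p<\sigma$.

Fix $0<p<4/3$ and choose
\[
m=[k^{1/6}],\qquad\tau=(40/m)^{1/\sigma},\qquad\varepsilon_k=k^{-\min(p,1)/12}.
\]
We may assume $m\geq40$. Then $\tau\leq1$, $\nu(\cR_\tau)\leq m/20$ and $\tau^{1-1/k}\ll k^{-1/6}$. Throughout, $N$ is large in terms of $k$ and $p$.

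\medskip
\emph{Step 1: removing the small peaks.}
By \eqref{level} and Lemma \ref{pairs},
\[
\E|B_1|^{2/3}\leq\E\sum_{\gamma\in\Xi_1}|w_\gamma|^{2/3}\leq\int_0^\infty2\max(u,1)^{-\sigma}\,d(u^{2/3})\ll1 .
\]
By Lemma \ref{L2} the same bound holds for $S_k/D$ and $B_\tau$. In the same way, \eqref{ZL2} gives it for $Z$ and $Z_\tau$. For $p>1$ use \eqref{mvt} and Cauchy's inequality, noting that $2p-2<2/3$. For $p\leq1$ use $|a^p-b^p|\leq|a-b|^p$. In both cases we obtain
\begin{equation}\label{step1}
\E\big||S_k/D|^p-|B_\tau|^p\big|\ll\varepsilon_k,\qquad\E\big||Z|^p-|Z_\tau|^p\big|\ll\varepsilon_k .
\end{equation}

\medskip
\emph{Step 2: comparing the overlaps.}
Let $f$ be a Borel function on finite subsets of $\cR_\tau$ with $|f|\leq1$, continuous almost everywhere on the sets of each given size. Define $f^*(A)=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}f(A')$. Then $|f^*(A)|\leq2^{|A|}$ and $f(\Xi)=\sum_{A\subseteq\Xi}f^*(A)$. For $n=|\Xi|$ we have the Bonferroni-type bound
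\[
\Big|f(\Xi)-\sum_{A\subseteq\Xi,\ |A|<m}f^*(A)\Big|\leq3^m\binom nm .
\]
Indeed, the left side vanishes for $n<m$. For $n\geq m$ it is at most $1+\sum_{j<m}2^j\binom nj$, and $\binom nj\leq\binom nm\binom mj$.

By Lemma \ref{corr}, the expectations of the truncated sum and of $\binom nm$ for $\Xi_\tau$ converge to those for $\Pi_\tau$. As $3^m(m/20)^m/m!\leq2^{-m}$, we get
\begin{equation}\label{compare}
\limsup_{N\to\infty}|\E f(\Xi_\tau)-\E f(\Pi_\tau)|\leq2^{1-m}.
\end{equation}

For a set of $n$ points with weights $|w_1|\geq\dots\geq|w_n|$, put
\[
\Theta=|w_1+\dots+w_n|^p-\big(|w_1|^p+\dots+|w_n|^p\big).
\]
Let $Y=|w_1w_2|$, with $Y=0$ if $n\leq1$. Comparing the first term with $|w_1|^p$ by the inequalities of Step 1, we find
\begin{equation}\label{Theta}
\Theta\ll n^2Y^{p/2}\leq n^2(1+Y)^{2/3}.
\end{equation}
The following estimates hold for both $\Xi_\tau$ and $\Pi_\tau$. By Lemma \ref{corr} for orders up to $24$, we have $\E n^{24}\ll m^{24}$. By \eqref{level} and Lemma \ref{pairs},
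\[
\E Y^{8/9}\leq\E\sum_{i\neq j}|w_iw_j|^{8/9}\leq\Big(\int_0^\infty2\max(u,\tau)^{-\sigma}\,d(u^{8/9})\Big)^2\ll m^2 .
\]
H\"older's inequality now gives
\[
\E|\Theta|^{6/5}\ll(\E n^{24})^{1/10}\big(\E(1+Y)^{8/9}\big)^{9/10}\ll m^5 .
\]
Truncate $\Theta$ at $\pm2^{m/2}$ and apply \eqref{compare} to the truncated function divided by $2^{m/2}$. This yields
\begin{equation}\label{step2}
\E\Theta(\Xi_\tau)-\E\Theta(\Pi_\tau)\ll m^52^{-m/10}+2^{-m/2}\ll\varepsilon_k .
\end{equation}
Since $\E|B_\tau|^p=U_\tau(p)+\E\Theta(\Xi_\tau)$, estimates \eqref{step1} and \eqref{step2} show that
\begin{equation}\label{final}
D^{-p}I_k(p)=U_\tau(p)+G(p)+O(\varepsilon_k),
\end{equation}
where $G(p)=\E(|Z|^p-|Z_\tau|^p)+\E\Theta(\Pi_\tau)$.

\medskip
\emph{Step 3: evaluating the main terms.}
First let $p<\sigma$. Then $G(p)=C_k(p)-Q(p)$, where
\[
Q(p)=\rho\int_0^X\int_{-1/\tau}^{1/\tau}|F(x,y)|^p\,dy\,dx .
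\]
The inner integral is continuous for $x>0$. For $\max(p,1)<p'<\sigma$ it is at most $2/\tau+\fJ(p')x^{-k(p'-1)}$, which is decreasing and integrable at $0$. Hence \eqref{unfold} and Lemma \ref{count} give $U_\tau(p)\to Q(p)$, and the theorem follows from \eqref{final}.

For the remaining range we use analytic continuation. If $1<p<\sigma$, then
\[
Q(p)=\rho\,\fJ(p)\frac{X^{1-s}}{1-s}-\rho\int_0^X\psi_p(x)\,dx,
\]
and this formula continues $Q$ meromorphically to $\Re p>1$. By \eqref{mvt}, the integrable majorants behind \eqref{step1} and \eqref{Theta} apply locally uniformly in the strip $1<\Re p<4/3$. So $G$ is holomorphic there, and $G=C_k-Q$ throughout the strip.

For $\sigma<p<4/3$, formula \eqref{diag} and Lemma \ref{count} give
\[
U_\tau(p)=\fS(p)\fJ(p)D^{s-1}+Q(p)+o(1).
\]
They give the same at $p=\sigma$, with the first two terms replaced by the limit of their sum. In both cases $U_\tau(p)+G(p)=D^{-p}M_k(p)+o(1)$. Together with \eqref{final}, this completes the proof of Theorem \ref{sub}.

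\medskip
Only Lemma \ref{corr} limits the choice of $m$. If it held for all $m$ for a given $k$, letting $m\to\infty$ would give the error $o(N^{p/(k+1)})$ in Theorem \ref{sub}. This needs a different idea: for $m>k+1$ the pigeonhole principle gives every tuple a relation of height $o(D)$, so Lemma \ref{paucity} fails.

\end{document}
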